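\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\RR}{{\mathbb R}}
\renewcommand{\AA}{{\mathbb A}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\x}{\langle x\rangle}
\newcommand{\y}{\langle y\rangle}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\loc}{{\rm loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic Diffeomorphisms Form Groups]
{A Short Proof that Asymptotic Diffeomorphisms Form Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McOwen and Topalov introduced two classes of diffeomorphisms of $\RR^d$ that differ from the identity by a finite asymptotic expansion and a weighted Sobolev remainder. They proved that these are topological groups when the Sobolev order satisfies $m>2+d/p$, and that the group operations are $C^1$ with the loss of one derivative. We give a short, self-contained proof that handles both classes and both operations together. It rests on one fact: $u\circ\phi-u$ is as regular as $u$, and its expansion starts one order later. The group property is obtained for all $m>1+d/p$.

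\smallskip\noindent
{\bf Keywords.} Diffeomorphism groups, expansions at infinity, weighted Sobolev spaces, composition operators.
\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Since the work of Arnold \cite{A}, Ebin \& Marsden \cite{EM}, and Bourguignon \& Brezis \cite{BB}, the equations of an ideal fluid have often been solved by rewriting them on a group of diffeomorphisms. On $\RR^d$ one must decide how the diffeomorphisms are to behave at infinity. Cantor \cite{C} asked that they differ from the identity by an element of a weighted Sobolev space. McOwen and Topalov \cite{MT} considered the more general maps
\[
\phi=Id+u,\qquad u(x)=\frac{a_n(\theta)}{r^n}+\cdots+\frac{a_M(\theta)}{r^M}+f(x)\quad\hbox{for large } r=|x|,
\]
where $\theta=x/|x|$ and only $f$ has to lie in a weighted space. Two choices of that space lead to two families of diffeomorphisms, $\A\D^{m,p}_{n,N}$ and $\AA\D^{m,p}_{n,N}$, whose definitions are recalled below. The main result of \cite{MT} is that they are topological groups. Our purpose is to give a short proof of that result, in the following slightly stronger form.

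\begin{main}
Let $1<p<\infty$, and let $m>1+d/p$ and $N\geq n\geq 0$ be integers. Then $\A\D^{m,p}_{n,N}$ is a topological group. Moreover, composition and inversion are of class $C^1$ as maps
\[
\A\D^{m+1,p}_{n,N}\times\A\D^{m,p}_{n,N}\to\A\D^{m,p}_{n,N}
\qquad\hbox{and}\qquad
\A\D^{m+1,p}_{n,N}\to\A\D^{m,p}_{n,N}.
\]
All of this remains true with $\AA\D$ in place of $\A\D$.
\end{main}

\noindent
With $m-1$ in place of $m$, the differentiability statements are exactly those of \cite{MT}. The group property is proved there for $m>2+d/p$.

In \cite{MT}, the expansion of $u\circ\phi$ is computed from expansions of $|\phi|^{-1}$ and $\phi/|\phi|$ on exterior domains and from Taylor expansions of the $a_j$. Inverses are constructed near the identity by a contraction argument that costs a derivative, and in general by continuation along a path of diffeomorphisms. Continuity of inversion is then deduced from a theorem of Montgomery \cite{Mo}.

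We need none of these steps, because we never compute the expansion of a composite or of an inverse. Differentiating the asymptotic part of $u$ raises its order of decay by one and, in these spaces, costs no regularity. By the fundamental theorem of calculus, the expansion of $u\circ\phi-u$ therefore starts one order later than that of $u$. The identities
\begin{equation}\label{eq:idea}
u\circ\phi=u+(u\circ\phi-u),\qquad u\circ\phi^{-1}=u-(u\circ\phi-u)\circ\phi^{-1}
\end{equation}
then allow an induction on the starting order. It ends at the remainder space, where the chain rule suffices. Since $\phi^{-1}=Id-(\phi-Id)\circ\phi^{-1}$, this also shows that inverses stay in the class and depend continuously on $\phi$.

In Section 1 we prove a multiplier lemma for both kinds of weighted spaces, and in Section 2 we define the asymptotic spaces and establish the properties that we need. Section 3 reduces the Theorem to two propositions, which are proved in Sections 4 and 5. Beyond calculus in Banach spaces, we use only textbook facts about unweighted Sobolev spaces.

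Several ingredients are borrowed. The spaces come from \cite{MT}, including the graded regularity of the $a_j$ on which our induction depends. That paper also uses the fundamental theorem of calculus and the implicit function theorem to obtain differentiability, as we do in Section 5. The chain rule induction in Lemma \ref{le:remainder} is the usual one for Sobolev diffeomorphisms; see \cite{IKT} and \cite{MT}. For the weighted spaces $W^{m,p}_\delta$ without asymptotic terms, continuity of both operations for $m>1+d/p$ is stated in \cite[Theorem 2.1]{MT4}. Rescaling to a fixed domain, as in Section 1, is a familiar way to treat weights; cf.\ Bartnik \cite{B}. The second identity in \eqref{eq:idea} imitates the classical order-by-order inversion of a formal power series tangent to the identity.

Groups of asymptotic diffeomorphisms have been applied to shallow water equations in \cite{MT1} and to the Euler equation in \cite{MT2}. Sultan and Topalov \cite{ST} study a subgroup for $d=2$ in which composites can be expanded in geometric series. That $m>1+d/p$ ought to suffice for the group property was suggested in \cite[Section 2]{MT2}, in a setting that also allows logarithmic terms. Such terms are not part of the Theorem, and we do not consider them.

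\section{Weighted Sobolev Spaces and Their Multipliers}

Throughout, $d\geq1$, $1<p<\infty$, and $\x=(1+|x|^2)^{1/2}$. A vector or matrix belongs to a function space when its entries do. We write $Df$ for the row vector of first derivatives of $f$, and we measure matrices in the operator norm.

To treat both kinds of weights together, fix $\kappa\in\{0,1\}$ and put $\rho(x)=\x^\kappa$. For an integer $k\geq0$ and $\sigma\in\RR$, let $R^k_\sigma$ be the Banach space of all $f\in H^{k,p}_\loc(\RR^d)$ for which
\[
\|f\|_{R^k_\sigma}=\sum_{|\alpha|\leq k}\|\x^\sigma\rho^{|\alpha|}\partial^\alpha f\|_{L^p}<\infty .
\]
Cutting off and mollifying shows that $C_0^\infty$ is dense. In the notation of \cite{MT}, this space is $H^{k,p}_\sigma$ if $\kappa=0$ and $W^{k,p}_\sigma$ if $\kappa=1$. Clearly
\begin{equation}\label{eq:step}
\|f\|_{R^{k+1}_\sigma}\approx\|f\|_{R^0_\sigma}+\|Df\|_{R^k_{\sigma+\kappa}} .
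\end{equation}

We recall three classical facts. If $\Omega$ is a ball or an annulus and $m>d/p$ is an integer, then every $g\in H^{m,p}(\Omega)$ is continuous, and
\begin{align}
\sup\nolimits_\Omega|g|&\leq C\|g\|_{H^{m,p}(\Omega)},\label{eq:S1}\\
\|g\|_{H^{m,p}(\Omega)}&\leq C\|g\|_{L^p(\Omega)}+C\textstyle\sum_{|\alpha|=m}\|\partial^\alpha g\|_{L^p(\Omega)},\label{eq:S2}\\
\|gf\|_{H^{k,p}(\Omega)}&\leq C\|g\|_{H^{m,p}(\Omega)}\|f\|_{H^{k,p}(\Omega)}\qquad(0\leq k\leq m).\label{eq:S3}
\end{align}
For the first two see \cite[Theorems 4.12 and 5.2]{AF}. The third follows from the Leibniz rule, H\"older's inequality, and the Sobolev embeddings $H^{m-i,p}\subset L^{pm/i}$ and $H^{i,p}\subset L^{pm/(m-i)}$, where $i$ is the number of derivatives falling on $g$.

Let $B$ be the unit ball, let $B_y$ be the ball with center $y$ and radius $\rho(y)/2$, and put $f^y(z)=f(y+\frac12\rho(y)z)$. Then
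\begin{equation}\label{eq:rescale}
\|\partial^\alpha (f^y)\|_{L^p(B)}=(\rho(y)/2)^{|\alpha|-d/p}\,\|\partial^\alpha f\|_{L^p(B_y)} .
\end{equation}
Both $\x$ and $\rho$ have Lipschitz constant at most $1$. Hence $\frac12\y\leq\x\leq\frac32\y$ for $x\in B_y$, and the set $\{y:x\in B_y\}$ lies between the balls about $x$ of radii $\rho(x)/3$ and $\rho(x)$. So \eqref{eq:rescale} and Fubini's theorem give
\begin{equation}\label{eq:localize}
\|f\|_{R^k_\sigma}^p\approx\int_{\RR^d}\y^{\sigma p}\,\|f^y\|^p_{H^{k,p}(B)}\,dy .
\end{equation}
For $g\in H^{m,p}_\loc(\RR^d)$ we define $[g]_m=\sup_y\|g^y\|_{H^{m,p}(B)}$.

\begin{lemma}\label{le:mult}
Let $m>d/p$, $0\leq k\leq m$, $\sigma\in\RR$, and $[g]_m<\infty$.
\begin{enumerate}
\item[(a)] We have $\sup|g|\leq C[g]_m$ and $\|gf\|_{R^k_\sigma}\leq C[g]_m\|f\|_{R^k_\sigma}$.
\item[(b)] If $\inf|g|>0$, then $f\mapsto f/g$ is bounded on $R^k_\sigma$.
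\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply \eqref{eq:S1} to $g^y$ and \eqref{eq:S3} to $g^yf^y$, and use \eqref{eq:localize}.

We prove (b) by induction on $k$, for all $\sigma$ at once. It is clear for $k=0$; suppose it holds for some $k<m$. For $f\in C_0^\infty$,
\[
D(f/g)=g^{-2}\bigl(2g\,Df-D(gf)\bigr).
\]
By (a), the expression in parentheses has norm at most $C\|f\|_{R^{k+1}_\sigma}$ in $R^k_{\sigma+\kappa}$. Applying the induction hypothesis twice gives the same bound for $D(f/g)$. Now \eqref{eq:step} and density give (b) for $k+1$.
\end{proof}

\section{Asymptotic Spaces on $\RR^d$}

Fix a smooth radial function $\chi$ with values in $[0,1]$ that vanishes for $|x|\leq1$ and equals $1$ for $|x|\geq2$. For $L\geq1$ put $\chi_L(x)=\chi(x/L)$.

For integers $j,s\geq0$, let $\Hh^s_j$ be the space of functions $h=a(\theta)r^{-j}$ with $a\in H^{s,p}(S^{d-1})$, normed by $\|a\|_{H^{s,p}}$. Polar coordinates show that these are the functions in $H^{s,p}_\loc(\RR^d\setminus\{0\})$ that are homogeneous of degree $-j$, and that the norm of $h$ in $H^{s,p}(\{1<|x|<2\})$ is an equivalent norm. Thus differentiation and, by \eqref{eq:S3}, multiplication are bounded as maps
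\begin{equation}\label{eq:homog}
\Hh^{s+1}_j\to\Hh^{s}_{j+1}\qquad\hbox{and}\qquad\Hh^s_i\times\Hh^s_j\to\Hh^s_{i+j}\quad(s>d/p).
\end{equation}

Fix an integer $N\geq0$, and make one of the following choices:
\[
\kappa=0,\ \ \delta=N;\qquad\hbox{or}\qquad\kappa=1,\ \ \delta=N+\gamma_0,\ \hbox{ where } 0<\gamma_0+d/p<1 .
\]
In both cases $\delta+\kappa d/p\geq0$. Let $M$ be the integer part of $\delta+d/p$, so that $M\geq N$. Given an integer $m>d/p$, put
\[
s_j=m+\max(M+1-j,0).
\]
This sequence is nonincreasing, $s_j\geq m$, and $s_{j+1}=s_j-1$ for $j\leq M$.

\begin{definition}
For integers $m>d/p$ and $n\geq0$, the space $X^m_n$ consists of the functions
\begin{equation}\label{eq:X}
u=\chi\sum_{j=n}^M h_j+f,\qquad h_j\in\Hh^{s_j}_j,\quad f\in R^m_\delta ,
\end{equation}
with the norm $\sum_j\|h_j\|_{\Hh^{s_j}_j}+\|f\|_{R^m_\delta}$. In particular, $X^m_n=R^m_\delta$ for $n>M$.
\end{definition}

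For $n\leq N$, the first choice of $(\kappa,\delta)$ gives the space $\AA^{m,p}_{n,N}$ of \cite{MT}, where $M$ is called $N^*$. The second gives $\A^{m,p}_{n,N}$, and then $M=N$.

The representation \eqref{eq:X} is unique. Indeed, if $h_j$ is the first nonzero term of the sum, then the $L^p$-norm of $\x^\delta\sum_i h_i$ over $t<|x|<2t$ is comparable to $t^{\delta+d/p-j}\geq1$ for large $t$, so $\chi\sum_i h_i\notin R^0_\delta$. Hence $X^m_n$ is a Banach space, $X^m_{n+1}$ is a closed subspace of it, and $X^{m+1}_n\subset X^m_n$ continuously.

For $h\in\Hh^m_j$, $|\alpha|\leq m$, and $t\geq1$, homogeneity and \eqref{eq:S1} give
\begin{equation}\label{eq:annulus}
|\chi h(x)|\leq C\x^{-j}\|h\|_{\Hh^m_j},\qquad
\|\partial^\alpha(\chi h)\|_{L^p(t<|x|<2t)}\leq C\,t^{d/p-j-|\alpha|}\|h\|_{\Hh^m_j}.
\end{equation}
If $j>M$, then $j>\delta+d/p$, and summing over $t=1,2,4,\dots$ shows that $\|\chi h\|_{R^m_\delta}\leq C\|h\|_{\Hh^m_j}$. Consequently, for \emph{every} $j\geq0$,
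\begin{equation}\label{eq:cut1}
h\mapsto\chi h\ \hbox{ is bounded }\ \Hh^{s_j}_j\to X^m_j .
\end{equation}
It is also evident that
\begin{equation}\label{eq:cut2}
h\mapsto\zeta h\ \hbox{ is bounded }\ \Hh^{m}_j\to R^m_\delta\quad\hbox{if }\zeta\in C_0^\infty(\RR^d\setminus\{0\}).
\end{equation}
In particular, another choice of $\chi$ gives the same space with an equivalent norm. Note that $1$ and $\chi_L$ belong to $X^m_0$. For $u$ as in \eqref{eq:X} we write
\[
P_Lu=\chi_L\sum_{j=n}^Mh_j .
\]

\begin{proposition}\label{pr:X}
Let $m>d/p$, $n\geq0$, and $L\geq1$.
\begin{enumerate}
\item[(a)] We have $[u]_m\leq C\|u\|_{X^m_0}$, and hence $\sup|u|\leq C\|u\|_{X^m_0}$. Elements of $X^m_1$ tend to zero at infinity.
\item[(b)] Multiplication is bounded $X^m_0\times X^m_n\to X^m_n$.
\item[(c)] The map $u\mapsto u-P_Lu$ is bounded $X^m_n\to R^m_\delta$, and $u\mapsto D(P_Lu)$ is bounded $X^m_n\to X^m_{n+1}$.
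\item[(d)] The map $u\mapsto Du$ is bounded $X^{m+1}_n\to X^m_{n+1}$.
\end{enumerate}
\end{proposition}

\noindent
The point of (c) is that $m$ does not drop.

\begin{proof}
(a) For the remainder, \eqref{eq:rescale} gives
\[
\|f^y\|_{H^{m,p}(B)}\leq C\y^{-\delta-\kappa d/p}\|f\|_{R^m_\delta}\leq C\|f\|_{R^m_\delta}.
\]
Now consider a term $\chi h$ with $h\in\Hh^m_j$. The set $B_y\cap\{|x|\geq1\}$ is covered by a bounded number of annuli $t\leq|x|\leq2t$ with $t\geq1$ and $t\approx\y$. So for $|\alpha|=m$, \eqref{eq:rescale} and \eqref{eq:annulus} give
\[
\|\partial^\alpha((\chi h)^y)\|_{L^p(B)}\leq C\bigl(\rho(y)/\y\bigr)^{m-d/p}\|h\|_{\Hh^m_j}\leq C\|h\|_{\Hh^m_j}.
\]
Since also $\sup|\chi h|\leq C\|h\|_{\Hh^m_j}$, we get $[\chi h]_m\leq C\|h\|_{\Hh^m_j}$ from \eqref{eq:S2}. The bound on $\sup|u|$ follows from Lemma \ref{le:mult}(a). Finally, $\chi h_j$ tends to zero at infinity if $j\geq1$, and so does $f$, being a uniform limit of functions in $C_0^\infty$.

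(b) If either factor is a remainder, the product is bounded in $R^m_\delta$ by (a) and Lemma \ref{le:mult}(a). It remains to multiply $\chi g$ by $\chi h$, where $g\in\Hh^{s_i}_i$, $h\in\Hh^{s_j}_j$, and $j\geq n$. Since $s_{i+j}\leq\min(s_i,s_j)$, we have $gh\in\Hh^{s_{i+j}}_{i+j}$ by \eqref{eq:homog}. Now apply \eqref{eq:cut1} and \eqref{eq:cut2} to $\chi^2gh=\chi gh+(\chi^2-\chi)gh$.

(c) We have $u-P_Lu=f+(\chi-\chi_L)\sum h_j$, so \eqref{eq:cut2} gives the first assertion. For the second, $Dh_j\in\Hh^{s_{j+1}}_{j+1}$ for $j\leq M$ by \eqref{eq:homog}, so \eqref{eq:cut1} and \eqref{eq:cut2} apply to
\[
D(\chi_Lh_j)=\chi\,Dh_j+(\chi_L-\chi)Dh_j+h_j\,D\chi_L .
\]

(d) This follows from (c), since $u=P_1u+f$ and $Df\in R^m_{\delta+\kappa}\subset R^m_\delta$.
\end{proof}

\section{The Groups of Asymptotic Diffeomorphisms}

From now on $m>1+d/p$ is an integer. By Proposition \ref{pr:X}(a) and (d), every $v\in X^m_0$ is of class $C^1$, its norm controls $\sup|v|+\sup|Dv|$, and $Dv$ tends to zero at infinity.

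\begin{definition}
For $n\geq0$, let $G^m_n$ be the set of orientation-preserving $C^1$-diffeomorphisms $\phi$ of $\RR^d$ with $\phi-Id\in X^m_n$. It carries the topology of $X^m_n$.
\end{definition}

For $n\leq N$, this is $\AA\D^{m,p}_{n,N}$ if $\kappa=0$ and $\A\D^{m,p}_{n,N}$ if $\kappa=1$. The following lemma shows that $G^m_n-Id$ is open in $X^m_n$, so it makes sense to speak of $C^1$-maps on $G^m_n$.

\begin{lemma}\label{le:open}
If $\phi\in G^m_n$, then $\inf\det D\phi>0$ and $\phi^{-1}$ is Lipschitz. If also $w\in X^m_n$ and $\Lip(\phi^{-1})\sup|Dw|<1$, then $\phi+w\in G^m_n$.
\end{lemma}

\begin{proof}
The matrix $D\phi$ is continuous, has positive determinant, and tends to $I$ at infinity. So $\inf\det D\phi>0$ and $(D\phi)^{-1}$ is bounded, which proves the first statement. Next, $\phi+w=(Id+w\circ\phi^{-1})\circ\phi$, and $w\circ\phi^{-1}$ is a contraction of class $C^1$. Hence $Id+w\circ\phi^{-1}$ is bijective with positive Jacobian.
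\end{proof}

We now state the two results on which the Theorem rests; their proofs occupy the next two sections.

\begin{proposition}\label{pr:cont}
For $m>1+d/p$ and $n\geq0$, the maps $(u,\phi)\mapsto u\circ\phi$ and $(u,\phi)\mapsto u\circ\phi^{-1}$ are continuous $X^m_n\times G^m_0\to X^m_n$.
\end{proposition}

\begin{proposition}\label{pr:diff}
For $m>1+d/p$ and $n\geq0$, composition is $C^1$ as a map $G^{m+1}_n\times G^m_n\to G^m_n$, and inversion is $C^1$ as a map $G^{m+1}_n\to G^m_n$.
\end{proposition}

If $\phi=Id+u$ and $\psi$ belong to $G^m_n$, then
\begin{equation}\label{eq:ops}
\phi\circ\psi=\psi+u\circ\psi,\qquad\phi^{-1}=Id-u\circ\phi^{-1}.
\end{equation}
Proposition \ref{pr:cont} shows that both maps belong to $G^m_n$ and depend continuously on $(\phi,\psi)$. Thus it alone implies:

\begin{theorem}\label{th:group}
For $m>1+d/p$ and $n\geq0$, $G^m_n$ is a topological group.
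\end{theorem}

\noindent
Together, Theorem \ref{th:group} and Proposition \ref{pr:diff} contain the Theorem of the Introduction.

\section{Proof of Continuity (Proposition \ref{pr:cont})}

We begin with the remainder spaces. Here $\phi^{-1}$ causes no extra difficulty, because its derivative enters only through $(D\phi)^{-1}$.

\begin{lemma}\label{le:remainder}
For $m>1+d/p$, $0\leq k\leq m$, and $\sigma\in\RR$, the maps $(f,\phi)\mapsto f\circ\phi^{\pm1}$ are continuous $R^k_\sigma\times G^m_0\to R^k_\sigma$.
\end{lemma}

\begin{proof}
We use induction on $k$, for all $\sigma$ at once. Let $k=0$ and $\phi_i\to\phi$ in $G^m_0$. Then $\phi_i\to\phi$ and $D\phi_i\to D\phi$ uniformly, and
\[
\sup|\phi_i^{-1}-\phi^{-1}|\leq\Lip(\phi^{-1})\sup|\phi_i-\phi|\to0 .
\]
The displacements $\phi_i^{\pm1}-Id$ are uniformly bounded, and by Lemma \ref{le:open} the Jacobians of the $\phi_i$ lie between two positive constants. By a change of variables, the operators $f\mapsto f\circ\phi_i^{\pm1}$ are therefore uniformly bounded on $R^0_\sigma$. If $f\in C_0^\infty$, then $f\circ\phi_i^{\pm1}\to f\circ\phi^{\pm1}$ uniformly, with supports in a fixed compact set. Since such $f$ are dense, the case $k=0$ follows.

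Suppose the lemma holds for some $k\leq m-1$, and let $f\in R^{k+1}_\sigma$. The chain rule, which is valid for $H^{1,p}_\loc$-functions and $C^1$-diffeomorphisms \cite[Proposition 9.6]{Br}, gives
\begin{equation}\label{eq:chain}
D(f\circ\phi)=(Df\circ\phi)\,D\phi,\qquad
D(f\circ\phi^{-1})=\bigl(Df\,(D\phi)^{-1}\bigr)\circ\phi^{-1}.
\end{equation}
By Proposition \ref{pr:X}(b) and (d), the entries, cofactors, and determinant of $D\phi$ depend continuously on $\phi$ as elements of $X^{m-1}_0$. By Proposition \ref{pr:X}(a) and Lemma \ref{le:mult}(a), they act on $R^k_{\sigma+\kappa}$ as multiplication operators that are norm-continuous in $\phi$. Multiplication by $\det D\phi$ is invertible by Lemma \ref{le:mult}(b), and inversion of bounded operators is norm-continuous. So, by Cramer's rule, the entries of $(D\phi)^{-1}$ also act on $R^k_{\sigma+\kappa}$ norm-continuously in $\phi$. The induction hypothesis now shows that both expressions in \eqref{eq:chain} are continuous functions of $(f,\phi)$ with values in $R^k_{\sigma+\kappa}$. In view of \eqref{eq:step}, this completes the induction.
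\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:cont}]
We use downward induction on $n$. For $n>M$ we have $X^m_n=R^m_\delta$, and Lemma \ref{le:remainder} applies. Let $n\leq M$, and assume the proposition for $n+1$. We claim that
\begin{equation}\label{eq:claim}
(u,\phi)\mapsto u\circ\phi-u\quad\hbox{is continuous}\quad X^m_n\times G^m_0\to X^m_{n+1}.
\end{equation}
Granting this, the identities \eqref{eq:idea} and the induction hypothesis give the proposition for $n$.

To prove \eqref{eq:claim} we may work near a fixed $\phi_*=Id+v_*\in G^m_0$. Since $v_*$ is bounded and $Dv_*$ tends to zero at infinity, $\sup|D(\chi_Lv_*)|\to0$ as $L\to\infty$. So we can fix $L\geq1$ such that
\[
\sup|v|<L\qquad\hbox{and}\qquad\sup|D(\chi_Lv)|<1
\]
for $v=v_*$, and hence for all $\phi=Id+v$ in a neighborhood $U$ of $\phi_*$. For $\phi\in U$ and $u\in X^m_n$ put
\[
w=\chi_Lv,\qquad\phi_t=Id+tw,\qquad a=P_{3L}u,\qquad f=u-a .
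\]
By Proposition \ref{pr:X}(b) and Lemma \ref{le:open}, $w\in X^m_0$ and $\phi_t\in G^m_0$ depend continuously on $(t,\phi)\in[0,1]\times U$. By Proposition \ref{pr:X}(c), $f\in R^m_\delta$ and $Da\in X^m_{n+1}$ depend continuously on $u$.

We have $a\circ\phi=a\circ\phi_1$. Indeed, $\phi(x)=\phi_1(x)$ if $|x|\geq2L$; and if $|x|<2L$, then both $\phi(x)$ and $\phi_1(x)$ lie in the ball of radius $3L$, on which $a$ vanishes. Since $a$ is of class $C^1$, it follows that, pointwise,
\begin{equation}\label{eq:key}
u\circ\phi-u=(f\circ\phi-f)+\int_0^1(Da\circ\phi_t)\,w\,dt .
\end{equation}
By Lemma \ref{le:remainder}, the first term is a continuous function of $(u,\phi)$ with values in $R^m_\delta\subset X^m_{n+1}$. By the induction hypothesis and Proposition \ref{pr:X}(b), the integrand is a continuous function of $(t,u,\phi)$ with values in $X^m_{n+1}$. Its Riemann integral in that space thus exists and is continuous in $(u,\phi)$. It agrees with the pointwise integral, because evaluation at a point is a bounded functional. This proves \eqref{eq:claim}.
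\end{proof}

\begin{remark}
For $\phi=Id+v\in G^m_0$ let $Su=u-u\circ\phi$. By \eqref{eq:claim}, $S^{M+1}$ maps $X^m_0$ into the remainder space. Iterating \eqref{eq:idea} gives
\[
\phi^{-1}=Id-(v+Sv+\cdots+S^Mv)-(S^{M+1}v)\circ\phi^{-1}.
\]
The last term is a remainder, so the expansion of $\phi^{-1}$ is given by a finite Neumann series.
\end{remark}

\section{Proof of Differentiability (Proposition \ref{pr:diff})}

We first show that $(u,\psi)\mapsto u\circ\psi$ is $C^1$ as a map $X^{m+1}_n\times G^m_0\to X^m_n$. By \eqref{eq:ops}, this gives the assertion about composition.

Write $C_\psi u=u\circ\psi$ and fix $\psi_*\in G^m_0$. By linearity in $u$ and continuity at $(0,\psi_*)$, the operators $C_\psi$ are uniformly bounded on $X^m_n$ for $\psi$ in some ball $U\subset G^m_0$ about $\psi_*$. Let $u\in X^{m+1}_n$, so that $Du\in X^m_n$ by Proposition \ref{pr:X}(d). If $\psi$ and $\psi+w$ lie in $U$, then
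\begin{equation}\label{eq:ftc}
u\circ(\psi+w)-u\circ\psi=\int_0^1\bigl(Du\circ(\psi+tw)\bigr)\,w\,dt ,
\end{equation}
where, as in \eqref{eq:key}, the integral converges in $X^m_n$. By Proposition \ref{pr:X}(b), this formula has two consequences. First,
\[
\|C_{\psi+w}u-C_\psi u\|_{X^m_n}\leq C\|u\|_{X^{m+1}_n}\|w\|_{X^m_0},
\]
so the partial derivative with respect to $u$, which is $C_\psi:X^{m+1}_n\to X^m_n$, is continuous in operator norm. Second, $Du\circ\psi\in X^m_n$ depends continuously on $(u,\psi)$ by Proposition \ref{pr:cont}, so \eqref{eq:ftc} equals $(Du\circ\psi)w+o(\|w\|_{X^m_0})$. Thus the partial derivative with respect to $\psi$ is $w\mapsto(Du\circ\psi)w$, and it too is continuous in operator norm. A map with continuous partial derivatives is $C^1$.

For inversion, consider the $C^1$-map $F(\phi,\psi)=\phi\circ\psi$ from $G^{m+1}_n\times G^m_n$ to $G^m_n$. Fix $\phi_*\in G^{m+1}_n$. By Theorem \ref{th:group}, $\psi_*=\phi_*^{-1}$ belongs to $G^{m+1}_n$, so $D\psi_*\in X^m_0$. The derivative of $F$ with respect to $\psi$ at $(\phi_*,\psi_*)$ is multiplication by the matrix $D\phi_*\circ\psi_*=(D\psi_*)^{-1}$ on $X^m_n$. It has a bounded inverse, namely multiplication by $D\psi_*$. The implicit function theorem gives a $C^1$-map $\Psi$ from a neighborhood of $\phi_*$ into $G^m_n$ with $\phi\circ\Psi(\phi)=Id$. Then $\Psi(\phi)=\phi^{-1}$, and the proof is complete. \qed

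\end{document}
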